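\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Out}{\mathrm{Out}}

\title{Symplectic structures on four-manifolds with many fiberings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A surface bundle over a surface, with base and fiber of genus at least two,
carries a symplectic form that is unique up to sign and deformation among
those compatible with the bundle. LeBrun showed that two bundle structures on
one four-manifold can give inequivalent forms. We show that the number of
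inequivalent forms obtained in this way is unbounded, and can grow
exponentially with the Euler characteristic. For every $n\geq 1$ we construct
a four-manifold of Euler characteristic $96n+84$, find all of its bundle
structures, and prove that they give exactly $2^n$ symplectic structures up to
deformation and diffeomorphism.
\end{abstract}

\section{Introduction and statement of results}

Let $X$ be a closed oriented 4--manifold. By a \emph{fibering} of $X$ we mean
a smooth bundle $X\to B$ whose base and fiber are closed connected orientable
surfaces of genus at least two. We call a symplectic form \emph{fibered} if it
induces the orientation of $X$ and is non-degenerate on the fibers of some
fibering. Thurston \cite{Th} showed that every fibering has such a form. Two
symplectic forms are \emph{equivalent} if one can be deformed, through
symplectic forms, to a pull-back of the other by a diffeomorphism.

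LeBrun \cite{L} proved that a doubly fibered Kodaira surface, taken with the
non-complex orientation, has two fibered forms which are inequivalent even up
to sign. At that time no manifold with three fiberings was known. Salter
\cite{Sa} later constructed manifolds with arbitrarily many. Together these
results raise a question which, as far as we know, has not been answered:
\emph{Can one 4--manifold have arbitrarily many inequivalent fibered
symplectic forms, and how fast can their number grow with the Euler
characteristic?}

We prove the following.

\begin{thm}\label{intro}
For every $n\geq 1$ there is a closed oriented 4--manifold $X_n$ with
$\chi(X_n)=96n+84$ such that:
\begin{enumerate}
\item $X_n$ has exactly $2^{2n+2}$ fiberings, where fiberings are counted by
their fiber subgroups in $\pi_1(X_n)$. Each has base genus $4$ and fiber genus
$8n+8$.
\item The fibered symplectic forms on $X_n$ fall into exactly $2^n$
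equivalence classes.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks}\quad
(1)\ If $\omega$ and $-\omega$ are also identified, exactly $2^{n-1}$ classes
remain.

(2)\ The number of fiberings is finite \cite{J}. When $\chi(X)=4d$ it is at
most $\sigma_0(d)(d+1)^{2d+6}$, where $\sigma_0(d)$ is the number of divisors
of $d$ \cite{Sa}. So the logarithm of the largest possible number of
inequivalent fibered forms, for $\chi\leq 4d$, lies between constant multiples
of $d$ and $d\log d$. We do not close this gap, and we make no claim about
forms on $X_n$ which are not fibered.

(3)\ Inequivalent symplectic forms on a 4--manifold were first found by
McMullen and Taubes \cite{MT}. Smith \cite{Sm} and Vidussi \cite{V} found
arbitrarily many, and Hamilton \cite{Ha} gave further examples, including some
with $c_1^2>0$. Those manifolds are simply connected. The manifolds $X_n$ are
aspherical, and every form that we count comes from a bundle structure.

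(4)\ In the other direction, the symplectic structure is far from determining
the fibering. On $X_n$ there are $2^{n+1}$ different fiberings whose forms all
lie in one deformation class.

\medskip

Section 4 contains a sharper statement, which decides for each pair of
fiberings of $X_n$ whether their forms are deformation equivalent, and whether
they are equivalent.

The manifold $X_n$ is a variant of Salter's construction. It is a chain of
copies of $\Sigma\times\Sigma$ with alternating orientations, summed along
graphs of automorphisms of a surface $\Sigma$. A fibering is obtained by
choosing one of the two projections on each copy. The proof has two parts.
First we show that changing the projection on a positively oriented copy does
not change the deformation class, while changing it on a negatively oriented
copy changes the canonical class. The second assertion is a local version of
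LeBrun's observation. Then we determine how diffeomorphisms act on these
canonical classes. The main tool for this is lemma \ref{necks} (Lemma on
Necks), which says that the decomposition of $X_n$ is visible in its
fundamental group.

The choice of automorphism is essential. In Salter's basic example, exchanging
the two factors of one copy extends to a diffeomorphism, and so all the forms
are equivalent. We use an automorphism which has no fixed points but is not
conjugate to its inverse by any orientation-preserving map. This prevents the
exchange.

Section 2 collects the known results that we use. Section 3 contains the
construction and the lemmas. The main theorem is stated in full and proved in
section 4.

\section{Recollections}

\subsection{Fiberings and compatible forms}

Let $p\colon X\to B$ be a fibering. Orient $B$ and choose a positive area form
$\mu$ on it. Together with the orientation of $X$, this orients the vertical
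bundle $V=\ker dp$. A closed 2--form $\omega$ is \emph{compatible} with $p$ if
\[
\omega\wedge\omega>0\qquad\text{and}\qquad\omega\wedge p^*\mu>0 .
\]
The second condition says that $\omega$ is positive on $V$. Reversing the
orientation of $B$ replaces the compatible forms by their negatives. A form is
fibered exactly when it is compatible with some fibering over an oriented base.

The Euler class of $V$ is non-zero on the fiber, so the fiber is non-zero in
rational homology. The existence statement below is then Thurston's theorem
\cite{Th}. For uniqueness see \cite{Mc} or \cite[Lemma 2.1]{CM}.

\begin{prop}\label{thurston}
Every fibering over an oriented base has a compatible form. Any two forms
compatible with it are deformation equivalent.
\end{prop}

For a compatible form $\omega$, the $\omega$--orthogonal complement of $V$ is
isomorphic to $p^*TB$ as an oriented bundle. Hence the canonical class is
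\begin{equation}\label{can}
K_\omega=-e(V)-p^*e(TB).
\end{equation}
It is unchanged by deformations, and $K_{-\omega}=-K_\omega$.

The total space of a fibering is aspherical. By the theorems of Earle--Eells
\cite{EE} and Dehn--Nielsen--Baer, a fibering is determined by its extension
of fundamental groups; see \cite{FM}. We use this in the following form.

\begin{prop}\label{same}
If two fiberings of $X$ have the same fiber subgroup, then some diffeomorphism
of $X$ homotopic to the identity carries the fibers of one to the fibers of
the other.
\end{prop}

\subsection{Surface groups}

Let $\Pi$ be the fundamental group of a closed orientable surface of genus at
least two. We use these standard facts without further comment.
\begin{itemize}
\item $\Pi$ is torsion free. The centralizer of a non-trivial element is the
unique maximal cyclic subgroup containing it.
\item A subgroup of infinite index is free. A finitely generated normal
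subgroup of infinite index is trivial.
\item Every automorphism of $\Pi$ is induced, up to conjugation, by a
homeomorphism, and so has a degree $\pm1$.
\item An automorphism of $\Pi\times\Pi$ preserves or exchanges the two factors.
\end{itemize}

\subsection{Pseudo-Anosov mapping classes}

A pseudo-Anosov mapping class of a punctured or bordered surface has no
periodic non-peripheral free homotopy class of loops, and no periodic essential
homotopy class of proper arcs. We need two ways of finding such mapping
classes.

\begin{thm}[Kra \cite{Kr}]\label{kra}
On a closed surface of genus at least two with one marked point, pushing the
point along a filling loop gives a pseudo-Anosov mapping class.
\end{thm}

\begin{thm}[Ivanov \cite{I}]\label{ivanov}
An infinite subgroup of the mapping class group of a hyperbolic surface of
finite type either preserves a non-empty essential multicurve or contains a
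pseudo-Anosov element.
\end{thm}

\section{Preparatory material for the proof of the theorem}

\subsection{A curve of genus four}

Let $\Sigma$ be the smooth compact Riemann surface $y^3=x^6-1$. It has genus
$4$. Put $\lambda=e^{2\pi i/3}$ and
\[
\tau(x,y)=(-x,\lambda y),\qquad \iota(x,y)=(\bar x,\bar y).
\]
Then $\tau$ has order $6$, the involution $\iota$ reverses orientation, and
$\iota\tau\iota=\tau^{-1}$. Both maps are isometries of the hyperbolic metric.
Let $\mu$ be the area form of this metric, and write $\Gamma=\pi_1(\Sigma)$.

\begin{lem}\label{curve}
The map $\tau$ has no fixed points, and it does not act by a scalar on
$H^1(\Sigma;\C)$. If $\varphi$ is a homeomorphism of $\Sigma$ and $s=\pm1$ is
such that $\varphi\tau^{s}\varphi^{-1}$ and $\tau$ act in the same way on
$H^1(\Sigma;\C)$, then $s=\deg\varphi$.
\end{lem}

\begin{proof}
A fixed point must lie over $x=0$ or $x=\infty$. The three points over $0$ are
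distinguished by the value of $y$, and the three over $\infty$ by the value of
$y/x^2$. In both cases $\tau$ permutes them cyclically.

For a homeomorphism $a$ of $\Sigma$, let $\mathrm{sg}(a)$ be the signature of
the Hermitian form $i\int u\wedge\bar w$ on the $\lambda$--eigenspace of
$(a^2)^*$ in $H^1(\Sigma;\C)$. Complex conjugation exchanges the $\lambda$--
and $\bar\lambda$--eigenspaces and changes the sign of the form. Therefore
\[
\mathrm{sg}(\varphi a^{s}\varphi^{-1})=s\cdot\deg\varphi\cdot\mathrm{sg}(a).
\]
The holomorphic 1--forms on $\Sigma$ are spanned by $dx/y$ and by $x^j\,dx/y^2$
for $j=0,1,2$. The map $(\tau^2)^*$ multiplies the first by $\lambda$ and the
other three by $\bar\lambda$. In particular $\tau^*$ is not a scalar. The
$\lambda$--eigenspace is spanned by one holomorphic form and three
antiholomorphic forms, so $\mathrm{sg}(\tau)=-2\neq0$. The last assertion
follows.
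\end{proof}

\subsection{The manifolds and their fiberings}

For $a=0,1$ let $\Delta_a\subset\Sigma\times\Sigma$ be the graph of $\tau^a$.
These two surfaces are disjoint, and each has self-intersection $-6$. Let
$\pi\colon T\Sigma\to\Sigma$ be the projection. For small $r>0$ the maps
\[
\Phi_a(\xi)=\bigl(\exp(-\xi),\ \tau^a\exp(\xi)\bigr),
\qquad \xi\in T\Sigma,\quad |\xi|<3r,
\]
parametrize disjoint tubular neighborhoods of $\Delta_0$ and $\Delta_1$.

Fix $n\geq1$ and put $m=2n+1$. For $v=0,\dots,m$, let $Y_v$ be a copy of
$\Sigma\times\Sigma$ from which we remove
\[
\Phi_0(\{|\xi|<r\})\ \text{ if } v>0,
\qquad\text{and}\qquad
\Phi_1(\{|\xi|<r\})\ \text{ if } v<m .
\]
Give $Y_v$ the product orientation multiplied by $(-1)^v$. For $1\leq v\leq m$
and $|\xi|=r$, identify $\Phi_1(\xi)\in Y_{v-1}$ with $\Phi_0(\xi)\in Y_v$,
using $|\xi|$ as the collar coordinate on both sides. The result is a closed
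oriented 4--manifold $X=X_n$. We call the $Y_v$ its \emph{pieces}, and the
hypersurfaces $N_v=Y_{v-1}\cap Y_v$ its \emph{necks}. Each neck is a copy of
the unit tangent bundle $N$ of $\Sigma$.

Choose $r_0\in(r,2r)$ and a smooth function $\rho$ on $[r,3r)$ such that
$\rho=0$ on $[r,r_0]$, $\rho'>0$ on $(r_0,3r)$, and $\rho(t)=t$ for
$t\geq 2r$. Define $c\colon Y_v\to\Sigma\times\Sigma$ by
\[
c(\Phi_a(\xi))=\Phi_a\bigl(\rho(|\xi|)\,\xi/|\xi|\bigr)
\]
on the boundary collars, and by the identity elsewhere. Put
$q_i=\pr_i\circ c$ for $i=1,2$. Let $U_v\subset Y_v$ be the complement of the
closed collars $\{r\leq|\xi|\leq r_0\}$. We have two descriptions of these
maps.
\begin{itemize}
\item On $U_v$, the map $c$ is a diffeomorphism onto the complement of the
removed graphs, and it preserves the product orientation.
\item On the closed collar around $\Delta_a$, we have $q_1=\pi$ and
$q_2=\tau^a\pi$.
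\end{itemize}
Thus $q_1$ and $q_2$ are bundle projections $Y_v\to\Sigma$. Their fiber is
$\Sigma$ with one or two discs removed.

For $\eps=(\eps_0,\dots,\eps_m)\in\{1,2\}^{m+1}$, let $j_v(\eps)$ be the number
of $w<v$ with $\eps_w=2$. Define
\[
f_\eps\colon X\to\Sigma,\qquad f_\eps|_{Y_v}=\tau^{\,j_v(\eps)}\circ q_{\eps_v}.
\]
On both sides of $N_v$ this map equals $\tau^{\,j_v(\eps)}\pi$, so it is a
smooth submersion. Its fiber $F_\eps$ is a connected sum of $m+1$ copies of
$\Sigma$. Hence $f_\eps$ is a fibering with fiber genus $8n+8$, and
\[
\chi(X)=6\,(16n+14)=96n+84 .
\]
We give the base the complex orientation of $\Sigma$, and choose a form
$\omega_\eps$ compatible with $f_\eps$. Its canonical class is denoted by
$K_\eps$.

The necks meet $F_\eps$ in $m$ disjoint essential simple closed curves, the
\emph{neck curves}. They cut $F_\eps$ into the subsurfaces $F_\eps\cap Y_v$. By
the homotopy sequences of the bundles, the pieces and necks are aspherical and
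$\pi_1$--injective. So $G=\pi_1(X)$ is the iterated amalgam of the groups
$G_v=\pi_1(Y_v)$ along the groups $H_v=\pi_1(N_v)$.

The center of $H_v$ is generated by the neck curve $\zeta_v$, and $\zeta_v^6$
lies in the commutator subgroup of $H_v$. Killing the adjacent neck curves in
$G_v$ gives $\pi_1(\Sigma\times\Sigma)=\Gamma\times\Gamma$. The adjacent neck
groups map onto conjugates of graph subgroups: $H_v$ onto the graph of the
identity, and $H_{v+1}$ onto the graph of an automorphism of $\Gamma$ induced
by $\tau$. We write $L_\eps=\pi_1(F_\eps)$ for the kernel of $(f_\eps)_*$.

\subsection{Canonical classes}

Let $k_i=q_i^*(-e(T\Sigma))\in H^2(Y_v;\Q)$ for $i=1,2$.

\begin{lem}\label{classes}
The classes $k_1$ and $k_2$ are linearly independent, and
\[
K_\eps|_{Y_v}=k_{\eps_v}+(-1)^v\,k_{3-\eps_v}.
\]
\end{lem}

\begin{proof}
The inclusion $U_v\subset Y_v$ is a homotopy equivalence, and $c$ identifies
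$U_v$ with the complement of one or two graphs. The kernel of
$H^2(\Sigma\times\Sigma;\Q)\to H^2(U_v;\Q)$ is spanned by the Poincar\'e duals
of these graphs. Suppose that a combination of the two classes
$\pr_i^*e(T\Sigma)$ equals $\alpha[\Delta_0]+\beta[\Delta_1]$. Comparing
K\"unneth components in $H^1\otimes H^1$ gives
$\alpha\,\mathrm{id}+\beta\tau^*=0$. By lemma \ref{curve}, $\alpha=\beta=0$.
So the combination is trivial, which proves independence.

On $U_v$, the map $f_\eps$ is the projection $\pr_{\eps_v}$ followed by an
orientation-preserving diffeomorphism. Its vertical bundle is
$\pr_{3-\eps_v}^*T\Sigma$, with the orientation multiplied by $(-1)^v$. The
formula now follows from (\ref{can}).
\end{proof}

\subsection{A form compatible with two fiberings}

\begin{lem}\label{flip}
Suppose that $\eps$ and $\eps'$ differ only at one index $v$, and that $v$ is
even. Then some form is compatible with both $f_\eps$ and $f_{\eps'}$.
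\end{lem}

\begin{proof}
Put $\alpha=f_\eps^*\mu$ and $\alpha'=f_{\eps'}^*\mu$. Both are closed and have
square zero. Near each point outside $Y_v$, and on the closed collars of $Y_v$,
the two fiberings differ by a power of $\tau$. Hence $\alpha=\alpha'$ on the
compact set $Z=X\setminus U_v$, and $\alpha\wedge\alpha'=0$ there. On $U_v$ the
form $\alpha\wedge\alpha'$ is the pull-back by $c$ of the product volume form.
It is positive because $v$ is even.

Let $\eta$ be compatible with $f_\eps$, so that $\eta\wedge\alpha>0$
everywhere. Then $\eta\wedge\alpha'>0$ on $Z$, and hence on the closure of some
open neighborhood $W$ of $Z$. For $\omega=\eta+t(\alpha+\alpha')$ we compute
\begin{align*}
\omega\wedge\alpha&=\eta\wedge\alpha+t\,\alpha\wedge\alpha',\\
\omega\wedge\alpha'&=\eta\wedge\alpha'+t\,\alpha\wedge\alpha',\\
\omega\wedge\omega&=\eta\wedge\eta+2t\,\eta\wedge(\alpha+\alpha')
+2t^2\,\alpha\wedge\alpha'.
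\end{align*}
All three are positive on $\overline W$ for every $t\geq0$. On the compact set
$X\setminus W$ the form $\alpha\wedge\alpha'$ is strictly positive, so all
three are positive there when $t$ is large.
\end{proof}

\subsection{Two diffeomorphisms}

Let $\bar\eps$ be defined by $\bar\eps_v=3-\eps_v$ for all $v$.

\begin{lem}\label{diffeos}
There are orientation-preserving diffeomorphisms $S$ and $R$ of $X$ such that,
for every $\eps$,
\[
f_\eps\circ S=f_{\eps'}\qquad\text{and}\qquad
f_\eps\circ R=\iota\circ f_{\bar\eps},
\]
where $\eps'$ is obtained from $\eps$ by changing only the last entry $\eps_m$.
\end{lem}

\begin{proof}
Only $\Delta_0$ has been removed from $Y_m$. The exchange of factors sends
$\Phi_0(\xi)$ to $\Phi_0(-\xi)$. Let $S$ be this exchange on $U_m$, and the
identity outside $Y_m$. On the closed collar put
$S(\Phi_0(\xi))=\Phi_0(e^{i\theta(|\xi|)}\xi)$, where $\theta$ is a smooth
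function equal to $0$ near $r$ and to a half turn near $r_0$. Then
$q_i\circ S=q_{3-i}$ on $Y_m$. Since $j_m(\eps)$ does not depend on $\eps_m$,
the first formula follows.

Next put $\varphi_v=\iota\tau^v$, so that $\tau\varphi_v\tau=\varphi_v$. On
$Y_v$ define $R(z,w)=(\varphi_v(w),\varphi_v(z))$. This preserves orientation.
Because $\varphi_v$ is an isometry,
\[
R(\Phi_0(\xi))=\Phi_0\bigl(-(\varphi_v)_*\xi\bigr),\qquad
R(\Phi_1(\xi))=\Phi_1\bigl(-(\varphi_v\tau)_*\xi\bigr).
\]
As $\varphi_v\tau=\varphi_{v+1}$, these maps agree across the necks and define
a diffeomorphism of $X$. It commutes with $c$, so
$q_i\circ R=\varphi_v\circ q_{3-i}$ on $Y_v$. Finally
$j_v(\bar\eps)=v-j_v(\eps)$, and therefore
\[
f_\eps\circ R=\tau^{\,j_v(\eps)}\iota\tau^v q_{\bar\eps_v}
=\iota\,\tau^{\,j_v(\bar\eps)}q_{\bar\eps_v}=\iota\circ f_{\bar\eps}
\qquad\text{on } Y_v.\qedhere
\]
\end{proof}

\subsection{Classification of the fiberings}

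We start with an observation that will be used twice.

\begin{lem}\label{center}
Every homomorphism $\theta$ from $\pi_1(N)$ to the fundamental group $\Pi$ of a
closed orientable surface of genus at least two kills the center.
\end{lem}

\begin{proof}
Let $\zeta$ generate the center. If $\theta(\zeta)\neq1$, then the image of
$\theta$ lies in the centralizer of $\theta(\zeta)$, which is abelian. Since
$\zeta^6$ is a product of commutators, $\theta(\zeta)^6=1$. But $\Pi$ is
torsion free.
\end{proof}

\begin{prop}\label{all}
The fiber subgroup of any fibering of $X$ equals $L_\eps$ for exactly one
$\eps$.
\end{prop}

\begin{proof}
Let $p\colon X\to B$ be a fibering, and write $\theta=p_*\colon G\to\Pi$, where
$\Pi=\pi_1(B)$. By lemma \ref{center}, $\theta$ kills every neck curve. So
$\theta|_{G_v}$ factors through $\Gamma\times\Gamma$. The images of the two
factors commute. If both are non-trivial, then $\theta(G_v)$ is cyclic.
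Otherwise $\theta|_{G_v}$ factors through one of the two projections. In that
case $\theta(G_v)$ equals the image of each adjacent neck group, because a
graph subgroup projects onto both factors.

Suppose that some $\theta(G_v)$ is cyclic, possibly trivial. The dichotomy just
described shows that the same holds for the neighboring pieces, and so for all
pieces. Cut the chain at those necks whose group has trivial image. Within each
remaining subchain, consecutive images meet non-trivially, so they all lie in
one maximal cyclic subgroup of $\Pi$. Hence $\theta$ factors through a free
product of infinite cyclic groups, and $p^*$ vanishes on $H^2(B;\Q)$. This is
impossible, since the pull-back of the orientation class of $B$ is dual to the
fiber.

It follows that for each $v$ there is an $\eps_v$ such that $\theta|_{G_v}$
factors through $(q_{\eps_v})_*$. The group $L_\eps$ is generated by the
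fundamental groups of the subsurfaces $F_\eps\cap Y_v$, and $\theta$ kills all
of these. Thus $L_\eps\subset\ker\theta$. The quotient $\ker\theta/L_\eps$ is a
finitely generated normal subgroup of $\Gamma$ with infinite quotient $\Pi$. It
is therefore trivial.

If $\eps_v\neq\eps'_v$, then $L_\eps\cap G_v$ and $L_{\eps'}\cap G_v$ map onto
different factors of $\Gamma\times\Gamma$. So $\eps$ is unique.
\end{proof}

\subsection{Lemma on Necks}

We first examine the monodromy of a piece.

\begin{lem}\label{pA}
For every $v$, the monodromy group of $q_1\colon Y_v\to\Sigma$ contains a
pseudo-Anosov element.
\end{lem}

\begin{proof}
Regard the boundary circles of the fiber as punctures. The monodromy along a
loop $\gamma$ based at $z$ pushes the puncture $z$ along $\gamma$ (if $v>0$)
and the puncture $\tau z$ along $\tau\gamma$ (if $v<m$). When there is only one
puncture, theorem \ref{kra} applies.

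Suppose that there are two punctures. Forgetting one of them shows that the
monodromy group is infinite. If it has no pseudo-Anosov element, then by
theorem \ref{ivanov} a subgroup $\Gamma'\subset\Gamma$ of finite index fixes an
essential simple closed curve $C$ in $\Sigma\setminus\{z,\tau z\}$.

Forget the puncture $\tau z$. The group $\Gamma'$ contains a power of a filling
loop, so by theorem \ref{kra} the curve $C$ is inessential in
$\Sigma\setminus\{z\}$. Hence $C$ bounds a disc in $\Sigma$, and this disc must
contain both punctures. An arc $b$ in the disc from $z$ to $\tau z$ is then
fixed up to isotopy by $\Gamma'$. Dragging the ends of $b$ along $\gamma$ and
$\tau\gamma$ shows that $\gamma^{-1}\cdot b\cdot\tau\gamma$ is homotopic to $b$
relative to its endpoints, for all $\gamma\in\Gamma'$. So $\gamma$ and
$\tau\gamma$ are homologous. Since $\Gamma'$ spans $H_1(\Sigma;\Q)$, the map
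$\tau$ acts trivially on rational homology. This contradicts lemma \ref{curve}.
\end{proof}

\begin{lem}[Lemma on Necks]\label{necks}
Let $h$ be a diffeomorphism of $X$. There is a symmetry $\sigma$ of the chain,
either $\sigma(v)=v$ or $\sigma(v)=m-v$, with the following property. For each
$v$, the automorphism $h_*$ carries $G_v$, after conjugation, onto
$G_{\sigma(v)}$. It carries the neck groups adjacent to $Y_v$ to conjugates, in
$G_{\sigma(v)}$, of the corresponding neck groups adjacent to $Y_{\sigma(v)}$.
\end{lem}

\begin{proof}
The main point is an algebraic description of the neck curves.

\begin{claim}
A non-trivial element of $G$ has centralizer isomorphic to $\pi_1(N)$ if and
only if it is conjugate to a power of some $\zeta_v$.
\end{claim}

Take $\eps=(1,\dots,1)$, and abbreviate $f_\eps$, $F_\eps$, $L_\eps$ to $f$,
$F$, $L$. For $k\neq0$, the centralizer of $\zeta_v^k$ contains $H_v$ and meets
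$L$ in $\langle\zeta_v\rangle$. Since $f_*(H_v)=\Gamma$, this centralizer is
$H_v$.

Conversely, let $z\neq1$ have centralizer $C\cong\pi_1(N)$. Then $z$ is central
in $C$, so $z\in L$ by lemma \ref{center}. Consequently $C\cap L$ is infinite
cyclic. As $C$ has cohomological dimension $3$, the group $f_*(C)$ is not free,
and so it has finite index in $\Gamma$. The monodromy of every element of
$f_*(C)$ fixes the conjugacy class of $z$ in $L$.

Choose a hyperbolic metric on $F$ in which the neck curves are geodesic, and
represent $z$ by a closed geodesic. Suppose that it is not a multiple of a neck
curve. Then it meets some $F\cap Y_v$ either in a non-peripheral closed curve
or in a finite non-empty family of essential arcs. The homotopy classes of this
curve or of these arcs are permuted by the monodromy of $f_*(C)$. By lemma
\ref{pA}, some element of $f_*(C)$ has monodromy which is pseudo-Anosov on
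$F\cap Y_v$. This is a contradiction, and the claim is proved.

\medskip

By the claim, $h_*$ permutes the conjugates of the groups
$\langle\zeta_v\rangle$, since these are the centers of the centralizers in
question. By proposition \ref{all}, $h_*(L)=L_{\eps'}$ for some $\eps'$. For
any fibering $f_{\eps'}$ we have $G=L_{\eps'}H_v$, so conjugating $\zeta_v$ in
$G$ is the same as conjugating it in the fiber subgroup. Thus the isomorphism
$L\to L_{\eps'}$ induces a bijection between the neck curves of $F$ and those
of $F_{\eps'}$.

Realize this isomorphism by a homeomorphism $F\to F_{\eps'}$, and isotope it so
that it carries neck curves to neck curves. It then carries complementary
subsurfaces to complementary subsurfaces, preserving adjacency. This defines
$\sigma$.

The fundamental group of such a subsurface is its own normalizer in the fiber
subgroup. Since $G_v$ maps onto $\Gamma$, the normalizer of
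$\pi_1(F\cap Y_v)$ in $G$ is $G_v$, and similarly for $F_{\eps'}$. So $h_*$
carries $G_v$ to a conjugate of $G_{\sigma(v)}$. It matches the boundary curves
of the two subsurfaces, and hence their centralizers, which are the neck
groups.
\end{proof}

\section{The main theorem}

Recall that $m=2n+1$. The negatively oriented pieces of $X_n$ are the $n+1$
pieces of odd index. One of them, $Y_m$, is at the end of the chain.

\begin{thm}\label{main}
Let $n\geq1$ and $\eps,\eps'\in\{1,2\}^{2n+2}$.
\begin{enumerate}
\item Every fibering of $X_n$ has the same fiber subgroup as exactly one
$f_\eps$. Every fibered form on $X_n$ is equivalent to some $\omega_\eps$.
\item The forms $\omega_\eps$ and $\omega_{\eps'}$ are deformation equivalent
if and only if $\eps_v=\eps'_v$ for all odd $v$. The forms $\omega_\eps$ and
$-\omega_{\eps'}$ are never deformation equivalent.
\item The forms $\omega_\eps$ and $\omega_{\eps'}$ are equivalent if and only
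if $\eps_v=\eps'_v$ for all odd $v<m$. The form $-\omega_\eps$ is equivalent to
$\omega_{\bar\eps}$.
\end{enumerate}
\end{thm}

There are $n$ odd indices less than $m$, and $n+1$ even indices. So theorem
\ref{intro} and remarks (1) and (4) follow.

\begin{proof}
We begin with (2). If $\eps$ and $\eps'$ agree at all odd indices, we can pass
from one to the other by changing one even entry at a time. By lemma \ref{flip}
and proposition \ref{thurston}, each change preserves the deformation class.

Conversely, suppose that $\omega_\eps$ is deformation equivalent to
$\pm\omega_{\eps'}$. Then $K_\eps=\pm K_{\eps'}$. By lemma \ref{classes}, both
$K_\eps$ and $K_{\eps'}$ restrict to the non-zero class $k_1+k_2$ on $Y_0$. So
the sign is $+$. For odd $v$, the restriction of $K_\eps$ to $Y_v$ is
$k_1-k_2$ if $\eps_v=1$, and $k_2-k_1$ if $\eps_v=2$. These classes differ, so
$\eps_v=\eps'_v$.

Next we apply lemma \ref{diffeos}. The form $S^*\omega_\eps$ is compatible with
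the fibering obtained by changing $\eps_m$. Since $\iota^*\mu=-\mu$, the form
$-R^*\omega_\eps$ is compatible with $f_{\bar\eps}$. Together with (2) and
proposition \ref{thurston}, this proves the ``if'' part of (3) and the last
sentence of (3).

The first sentence of (1) is proposition \ref{all}. By propositions \ref{same}
and \ref{thurston}, every fibered form is then equivalent to some
$\pm\omega_\eps$. The sign can be removed by the last sentence of (3). This
proves (1).

It remains to prove the ``only if'' part of (3). Let $h$ be a diffeomorphism
such that $h^*\omega_\eps$ is deformation equivalent to $\omega_{\eps'}$. Then
\begin{equation}\label{pull}
h^*K_\eps=K_{\eps'}.
\end{equation}
Let $\sigma$ be the symmetry given by the Lemma on Necks. All the spaces
involved are aspherical, so $h|_{Y_v}$ is homotopic in $X$ to a homotopy
equivalence $h_v\colon Y_v\to Y_{\sigma(v)}$. This map matches the neck curves,
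and therefore induces an automorphism of $\Gamma\times\Gamma$. The automorphism
has one of the forms
\[
(g_1,g_2)\mapsto(\varphi_v g_1,\psi_v g_2)
\qquad\text{or}\qquad
(g_1,g_2)\mapsto(\varphi_v g_2,\psi_v g_1),
\]
where now $\varphi_v$ and $\psi_v$ denote automorphisms of $\Gamma$. Put
$s_v=1$ in the first case and $s_v=-1$ in the second. The graph of an
automorphism $a$ is sent to the graph of $\psi_v a^{s_v}\varphi_v^{-1}$.

Neck groups go to neck groups, and these map onto graphs of automorphisms of
degree $1$. Hence $\varphi_v$ and $\psi_v$ have the same degree $\delta_v$. The
classes $k_i$ are pulled back from $\Gamma\times\Gamma$, so
\begin{equation}\label{act}
h_v^*k_i=\delta_v\,k_i\quad\text{if } s_v=1,
\qquad
h_v^*k_i=\delta_v\,k_{3-i}\quad\text{if } s_v=-1 .
\end{equation}

The degree $\delta_v$ does not depend on $v$. To see this, apply proposition
\ref{all} to the fibering $f_\eps\circ h$. We obtain
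$(f_\eps)_*h_*=\beta\circ(f_{\eps''})_*$ for some $\eps''$ and some
automorphism $\beta$ of $\Gamma$. Restricting to $G_v$ shows that $\beta$
agrees, up to inner automorphisms and powers of $\tau$, with $\varphi_v$ or
$\psi_v$. So $\delta_v=\deg\beta$. Call this common value $\delta$.

Suppose that $\sigma(0)=m$. Since $m$ is odd, lemma \ref{classes} and
(\ref{act}) show that $h^*K_\eps$ restricts to $\pm(k_1-k_2)$ on $Y_0$. But
$K_{\eps'}$ restricts to $k_1+k_2$, which contradicts (\ref{pull}). Therefore
$\sigma$ is the identity. Restricting (\ref{pull}) to $Y_0$ now gives
$\delta(k_1+k_2)=k_1+k_2$, so $\delta=1$.

Finally let $0<v<m$. The piece $Y_v$ has two necks, and $h_v$ preserves each of
them. The neck $N_v$ corresponds to the graph of the identity, which gives
$\psi_v=\varphi_v$ in $\Out(\Gamma)$. The neck $N_{v+1}$ corresponds to the
graph of $\tau$, which gives
\[
\varphi_v\,\tau^{s_v}\varphi_v^{-1}=\tau\quad\text{in }\Out(\Gamma).
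\]
By lemma \ref{curve}, $s_v=\deg\varphi_v=1$. So $h_v^*$ fixes both $k_1$ and
$k_2$, and (\ref{pull}) gives $K_\eps|_{Y_v}=K_{\eps'}|_{Y_v}$. When $v$ is
odd, lemma \ref{classes} shows that $\eps_v=\eps'_v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} W Chen, R Matveyev, \emph{Symplectic Lefschetz fibrations on
$S^1\times M^3$}, Geom. Topol. 4 (2000) 517--535.

\bibitem{EE} C\,J Earle, J Eells, \emph{A fibre bundle description of
Teichm\"uller theory}, J. Differential Geom. 3 (1969) 19--43.

\bibitem{FM} B Farb, D Margalit, \emph{A primer on mapping class groups},
Princeton University Press (2012).

\bibitem{Ha} M\,J\,D Hamilton, \emph{On the geography of symplectic
4--manifolds with divisible canonical class}, arXiv:0901.2734.

\bibitem{I} N\,V Ivanov, \emph{Subgroups of Teichm\"uller modular groups},
Transl. Math. Monogr. 115, Amer. Math. Soc. (1992).

\bibitem{J} F\,E\,A Johnson, \emph{A rigidity theorem for group extensions},
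Arch. Math. 73 (1999) 81--89.

\bibitem{Kr} I Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps
of Riemann surfaces}, Acta Math. 146 (1981) 231--270.

\bibitem{L} C LeBrun, \emph{Diffeomorphisms, symplectic forms, and Kodaira
fibrations}, Geom. Topol. 4 (2000) 451--456.

\bibitem{Mc} D McDuff, \emph{From symplectic deformation to isotopy},
arXiv:dg-ga/9606004.

\bibitem{MT} C\,T McMullen, C\,H Taubes, \emph{4--manifolds with inequivalent
symplectic forms and 3--manifolds with inequivalent fibrations}, Math. Res.
Lett. 6 (1999) 681--696.

\bibitem{Sa} N Salter, \emph{Surface bundles over surfaces with arbitrarily
many fiberings}, Geom. Topol. 19 (2015) 2901--2923.

\bibitem{Sm} I Smith, \emph{On moduli spaces of symplectic forms}, Math. Res.
Lett. 7 (2000) 779--788.

\bibitem{Th} W\,P Thurston, \emph{Some simple examples of symplectic
manifolds}, Proc. Amer. Math. Soc. 55 (1976) 467--468.

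\bibitem{V} S Vidussi, \emph{Homotopy $K3$'s with several symplectic
structures}, Geom. Topol. 5 (2001) 267--285.

\end{thebibliography}

\end{document}
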